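\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\zs}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cW}{\mathcal W}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\hZ}{\widehat Z}
\DeclareMathOperator{\Var}{Var}
\def\NN{{\sf N}}
\def\EE{{\sf E}}
\def\SS{{\sf S}}
\def\WW{{\sf W}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title[The cost of importance sampling for self-avoiding walks]
{On the exponential cost of importance sampling for self-avoiding walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knuth estimated the number of self-avoiding walks crossing a square of side $k$ by growing random walks step by step and averaging the reciprocals of their probabilities. Bousquet-M\'elou solved a partially directed version of this sampler, and left open whether the relative variance of the original one is exponential in $k^2$. We prove that it is: it grows like $\kappa^{k^2+o(k^2)}$, with $1<\kappa<1.23$.

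The lower bound holds in every dimension $d\ge2$, and for every choice of step probabilities that are bounded away from zero. Unless the sample size is exponential in $k^d$, the estimate is, with high probability, too small by an exponential factor. For Knuth's own probabilities, we show that this failure stops at a threshold $\gamma^{k^d}$. In the plane $\gamma<\kappa$, so that the variance overstates the cost.

We also prove the predicted exponential growth of the relative variance for the Rosenbluth algorithm, and the existence of a threshold for its sample size, again in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and let $\cW_k$ be the set of self-avoiding walks (SAWs) in the cube $\{0,\dots,k\}^d$ that join the origin to the opposite corner. Knuth's algorithm~\cite{knuth}, introduced for $d=2$, builds a random element of $\cW_k$ one step at a time. Call a step \emph{eligible} if the walk it produces can still be completed into an element of $\cW_k$. Each step is chosen uniformly among the eligible ones. If $a_i(w)$ steps are eligible at time $i$, the walk $w$ has probability $p(w)=1/A(w)$, where
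\begin{equation}\label{weight}
A(w)=\prod_{0\le i<|w|}a_i(w).
\end{equation}
The random variable $X=1/p(w)$ has mean $Z=|\cW_k|$, and one estimates $Z$ by the average $\hZ_N$ of $N$ independent copies of $X$. How large is the \emph{relative variance} $\Var(X/Z)$? And how large must $N$ be?

Both questions have been studied for simplified planar samplers. With North and East steps only, Bassetti and Diaconis~\cite{BD} found a relative variance of order $\sqrt k$, and Chatterjee and Diaconis~\cite{CD} showed that this is also the order of the required sample size. With North, East and South steps, Bousquet-M\'elou~\cite{MBM} obtained
$$
\Var(X/Z)\sim\frac32\,\frac{2^{k(k+1)}}{(k+1)^{2k}}.
$$
For the original algorithm, she proved that $\E(X^2)^{1/k^2}$ has a limit $\beta$. It was known that $Z^{1/k^2}$ has a limit $\lambda$~\cite{AH}, and she raised the problem of proving that $\beta>\lambda^2$. For the Rosenbluth algorithm~\cite{RR}, which grows unconfined SAWs of length $n$, a relative variance exponential in $n$ was predicted by Batoulis and Kremer~\cite{BK}. We know of no earlier proof of either statement.

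We prove both, in all dimensions, and we also address the second question. For Knuth's algorithm, there are constants $1<\gamma\le\kappa$ such that
$$
\Var(X/Z)=\kappa^{k^d+o(k^d)},
$$
and such that $\gamma^{k^d}$ is a threshold for the sample size (Theorem~\ref{thm:knuth}). That is, if $N\le g^{k^d}$ with $g<\gamma$, then $\hZ_N$ is exponentially smaller than $Z$ with high probability, while if $N\ge g^{k^d}$ with $g>\gamma$, it has the correct growth constant. In the plane,
$$
1<\gamma<\kappa=\frac{\beta}{\lambda^2}\le\frac2\lambda<1.23 .
$$
In particular, the relative variance is exponentially smaller than for the partially directed sampler. The Rosenbluth algorithm and its untrapped variant behave similarly. For these two, when $d\ge5$, the ratio $\hZ_N/Z$ itself tends to $1$ above the threshold (Theorem~\ref{thm:unconf}).

One might hope to repair Knuth's algorithm by a better choice of the step probabilities. We show that \emph{every} sampler of $\cW_k$ that gives each eligible step probability at least $\eps$ needs $e^{ck^d}$ samples, where $c>0$ depends only on $d$ and $\eps$ (Theorem~\ref{thm:all}). Exponential underestimation by sequential importance sampling was proved earlier, for certain contingency tables, by Bez\'akov\'a, Sinclair, \v Stefankovi\v c and Vigoda~\cite{BSSV}.

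Here is an outline of the paper. Section~\ref{sec:prelim} gathers some tools. The general lower bound is proved in Section~\ref{sec:all}. Sections~\ref{sec:knuth} and~\ref{sec:unconf} deal with Knuth's algorithm and with unconfined walks, and Section~\ref{sec:final} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The size of the sample}
Let $\cW$ be a set of $Z$ walks, sampled according to a positive probability distribution $p$. It depends on a size $V$, which is $k^d$ for confined walks and the length $n$ for unconfined ones. Let $u$ be the uniform distribution on $\cW$, and $\E_u$ the corresponding expectation. A set of walks is \emph{rare} if its $u$-probability is at most $e^{-cV}$ for some $c>0$ and all large $V$. Put
$$
R(w)=\frac{u(w)}{p(w)},\qquad \Phi(T)=u(R\le T),\qquad H=\E_u(R)=1+\Var(X/Z).
$$
The next lemma is the truncation argument of Chatterjee and Diaconis~\cite{CD}.

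\begin{Lemma}\label{lem:trunc}
For $T>0$, and with $\Phi=\Phi(T)$,
\begin{align}
\PP\big(\hZ_N>\sqrt\Phi\,Z\big)&\le N/T+\sqrt\Phi,\label{t1}\\
\PP\big(\hZ_N<\Phi Z/2\big)&\le 4T/(N\Phi),\label{t2}\\
\E\big|\hZ_N/Z-1\big|&\le\sqrt{T/N}+2(1-\Phi).\label{t3}
\end{align}
\end{Lemma}
\begin{proof}
The ratio $\hZ_N/Z$ is the average of $N$ values of $R$, drawn under $p$. Let $Y$ be the same average, with the values larger than $T$ replaced by $0$. Then $\E(Y)=\Phi$ and $\Var(Y)\le T\Phi/N$. The difference $\hZ_N/Z-Y$ is non-negative, has mean $1-\Phi$, and is non-zero with probability at most $N/T$. The three bounds follow from the inequalities of Markov, Chebyshev and Cauchy--Schwarz, respectively.
\end{proof}

We call a sequence $T_V$ a \emph{threshold} if, for every $\eta>0$ and as $V\to\infty$,
\begin{itemize}
\item when $N\le e^{-\eta V}T_V$, there is $c>0$ such that $\PP(\hZ_N\le e^{-cV}Z)\to1$;
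\item when $N\ge e^{\eta V}T_V$, we have $(\hZ_N/Z)^{1/V}\to1$ in probability.
\end{itemize}
In Sections~\ref{sec:knuth} and~\ref{sec:unconf}, we will have $Z=\nu^{V+o(V)}$ for some $\nu$, and $1/p(w)=sA(w)$, where $s$ does not depend on $w$ and $1\le A(w)\le e^{O(V)}$. In this situation, let $Z_V(a)$ be the number of walks with $A(w)\le e^{aV}$, and define
\begin{equation}\label{astar}
a_*=\inf\big\{a:\ \limsup Z_V(a)^{1/V}=\nu\big\},\qquad \gamma=e^{a_*}/\nu .
\end{equation}

\begin{Lemma}\label{lem:thr}
For $g<\gamma$, the set $\{R\le sg^V\}$ is rare. Assume moreover that
\begin{equation}\label{regular}
Z_V(a)^{1/V}\to\nu\qquad\hbox{for all }a>a_*.
\end{equation}
Then $\Phi(sg^V)=e^{-o(V)}$ for $g>\gamma$, and $s\gamma^V$ is a threshold.
\end{Lemma}
\begin{proof}
The inequality $R\le sg^V$ reads $A\le Zg^V$, which gives the two estimates on $\Phi$. Now use~\eqref{t1} with $T=s\gamma^Ve^{-\eta V/2}$ and~\eqref{t2} with $T=s\gamma^Ve^{\eta V/2}$, and note that $\PP(\hZ_N>VZ)\le1/V$.
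\end{proof}

\subsection{Patterns and blocks}
A \emph{box} is a product of $d$ intervals of $\zs$. Its \emph{boundary} consists of its vertices that have a neighbour outside, and the other vertices form its \emph{interior}. We write $\EE,\WW,\NN,\SS$ for the steps $e_1,-e_1,e_2,-e_2$, and identify $\zs^2$ with the plane they span. A \emph{pattern} is a SAW $\pi$ in a box $P$, whose two endpoints lie on the boundary of $P$ and are exchanged by a symmetry $\sigma$ of $P$. The following lemma is a variant of~\cite[Lemma~7.2.4]{MS}.

\begin{Lemma}\label{lem:link}
Let $Q$ be a box containing $P$ in its interior, and let $x\ne y$ be boundary vertices of $Q$. There is a SAW in $Q$ from $x$ to $y$ that contains $\pi$ or $\sigma(\pi)$, and has no other vertex in $P$.
\end{Lemma}
\begin{proof}
The vertices at $\ell^\infty$-distance $1$ from $P$ form a $2$-connected graph. Indeed, this graph is a cycle if $d=2$. Otherwise it is a union of $2$-connected faces, and two non-opposite faces share at least two vertices. One obtains $Q\setminus P$ from it by adding connected layers, in which the new vertices have distinct old neighbours. Hence $Q\setminus P$ is $2$-connected.

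Choose a neighbour outside $P$ for each endpoint of $\pi$. By Menger's theorem, two disjoint paths of $Q\setminus P$ join these two vertices to $\{x,y\}$. Connect them by $\pi$ or by $\sigma(\pi)$, according to which one contains $x$.
\end{proof}

We now consider $\cW_k$. It is known that $|\cW_k|^{1/k^d}$ has a limit $\lambda>1$; see~\cite{AH,M95} and~\cite[Sec.~5]{Wh}. Tile $\zs^d$ by cubes with $r^d$ vertices. The tiles contained in $\{1,\dots,k-1\}^d$ are called \emph{blocks}. A block is \emph{active} for $w$ if it contains an edge of $w$.

\begin{Lemma}\label{lem:blocks}
For each large enough $r$, there is $b>0$ such that the walks of $\cW_k$ with fewer than $bk^d$ active blocks are rare.
\end{Lemma}
\begin{proof}
Take $t>0$ with $(2d)^{2t}<\lambda$. The walks of length less than $2tk^d$ are rare. At most $dk^d/r+O(k^{d-1})$ edges of the cube lie in no block. If $r>d/t$ and $k$ is large, each remaining walk thus has at least $tk^d$ edges in blocks, and we can take $b=t/r^d$.
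\end{proof}

\section{A lower bound for walks crossing a cube}\label{sec:all}

A \emph{prefix} is an initial part of a walk of $\cW_k$. We write $p(\cdot\,|\,\omega)$ and $u(\cdot\,|\,\omega)$ for probabilities conditioned on starting with the prefix $\omega$. In this section, the step probabilities may depend in any way on $k$ and on the whole past.

\begin{Theorem}\label{thm:all}
Let $d\ge2$ and $0<\eps<1$. There exist $c>0$ and $k_0$ with the following property. Let $k\ge k_0$, and let $p$ be a distribution on $\cW_k$ under which, after any prefix, each eligible step has probability at least $\eps$. Then
\begin{equation}\label{main}
\Phi\big(e^{2ck^d}\big)\le e^{-2ck^d}.
\end{equation}
Moreover, $\Var(X/Z)\ge e^{ck^d}$, and for all $N\le e^{ck^d}$,
$$
\PP\big(\hZ_N>e^{-ck^d}Z\big)\le2e^{-ck^d}.
$$
\end{Theorem}

\begin{proof}
The last two statements follow from~\eqref{main}, by $H\ge T(1-\Phi(T))$ and by~\eqref{t1}. The proof of~\eqref{main} has three steps. We build a pattern whose last step is unlikely under $u$. A block is empty when the walk first enters it, so the sampler may draw the pattern there, and this forces $p$ and $u$ to differ. We then accumulate these differences over all blocks.

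\medskip\noindent{\bf Step 1. A dead end.}
Fix $\ell\ge2/\eps$ and let $D=\{1,\dots,\ell\}\times\{0,1\}\subset\zs^2$. We construct a box $P$ whose first coordinates start at $0$, and a SAW $\alpha$ in $P$, such that
\begin{itemize}
\item $\alpha$ goes from a corner $z$ of $P$, with $z_1=0$, to the origin;
\item $\alpha$ avoids $D\cup\{e_2\}$, and visits every other vertex adjacent to $D$.
\end{itemize}
For $d=2$, take $P=[0,\ell+1]\times[-1,2]$, $z=(0,2)$ and $\alpha=\EE^{\ell+1}\SS^3\WW^{\ell+1}\NN$.

To pass from $d$ to $d+1$, let $h$ be a Hamiltonian path of $P$ that starts at $z$ and fills the slices $x_1=0,1,\dots$ one after the other. Follow $h$ in $P\times\{-1\}$, take the steps $\EE,e_{d+1},e_{d+1},\WW$, and follow $h$ backwards in $P\times\{1\}$. Then step down to $(z,0)$, and follow $\alpha$ in $P\times\{0\}$. This walk has the required properties in the box $(P\cup(P+e_1))\times[-1,1]$.

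The endpoints $z$ and $e_2$ of the walk $\pi=\alpha\NN$ both satisfy $x_1=0$. They are thus exchanged by a point reflection in the last $d-1$ coordinates. We enlarge $P$ in these coordinates so that it is invariant under this reflection. Then $\pi$ is a pattern. Fix $r$ so large that Lemma~\ref{lem:blocks} applies and that a translate of $P$ fits in the interior of a block.

\medskip\noindent{\bf Step 2. Entering a new block.}
Call a prefix $\omega$ \emph{fresh} if its last vertex $x$ is its only vertex in some block $Q$, and if some walk of $\cW_k$ extending $\omega$ visits another vertex of $Q$. Take such a walk, and let $y$ be its last vertex in $Q$. Replace its portion between $x$ and $y$ by the walk of Lemma~\ref{lem:link}. The result is still in $\cW_k$. Hence there is a prefix $\omega'$ that extends $\omega$ inside $Q$ and ends with an isometric copy of $\alpha$, and in which the corresponding copy of $D$ is unvisited. In the coordinates of this copy, $\omega'\NN$ is also a prefix.

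A completion of $\omega'\NN$ never enters $D$, because it could not get out. It therefore also completes $\omega'\EE^j\NN\WW^j$, for $1\le j\le\ell$. Thus
$$
u(\omega'\NN\,|\,\omega')\le\frac1{\ell+1}\le\frac\eps2,\qquad\hbox{while}\qquad p(\omega'\NN\,|\,\omega')\ge\eps .
$$
Let $q=p(\omega'\,|\,\omega)$, so that $q\ge\eps^{r^d}$. Either $u(\omega'\,|\,\omega)\ge3q/2$, or
$$
p(\omega'\NN\,|\,\omega)-u(\omega'\NN\,|\,\omega)\ge\eps q-\tfrac34\eps q .
$$
Let $\cE$ be the set of prefixes obtained by extending $\omega$ up to the next vertex outside $Q$. In both cases, the distributions induced on $\cE$ by $p(\cdot\,|\,\omega)$ and $u(\cdot\,|\,\omega)$ differ on some event by at least $\delta=\eps^{r^d+1}/4$. By the Cauchy--Schwarz inequality, the $\ell^1$-distance of two distributions $f$ and $f'$ is at most $2\big(1-(\sum\sqrt{ff'})^2\big)^{1/2}$. Hence
\begin{equation}\label{aff}
\sum_{\xi\in\cE}\sqrt{u(\xi\,|\,\omega)\,p(\xi\,|\,\omega)}\le\theta:=\sqrt{1-\delta^2}<1 .
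\end{equation}

\medskip\noindent{\bf Step 3. Conclusion.}
We multiply these bounds, as in Kakutani's criterion for the singularity of product measures~\cite{Ka}. For $w$ extending $\omega$, let $F_\omega(w)$ be the number of fresh prefixes of $w$ of length at least $|\omega|$. We claim that
$$
\sum_{w}\sqrt{u(w\,|\,\omega)\,p(w\,|\,\omega)}\;\theta^{-F_\omega(w)}\le1 ,
$$
and argue by decreasing induction on $|\omega|$. The claim is clear if $\omega\in\cW_k$. If $\omega$ is not fresh, split the sum according to the next step and use Cauchy--Schwarz. If $\omega$ is fresh, split it according to $\xi\in\cE$. No prefix strictly between $\omega$ and $\xi$ is fresh, so $F_\omega=1+F_\xi$, and~\eqref{aff} gives the claim.

For the prefix of length $0$, the claim reads $\E_u(R^{-1/2}\theta^{-F})\le1$, where $F$ counts all fresh prefixes. The first visit to an active block yields a fresh prefix. By Lemma~\ref{lem:blocks}, the set $\{F<bk^d\}$, which does not depend on $p$, is rare. Finally,
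$$
\Phi\big(e^{2ck^d}\big)\le u(F<bk^d)+e^{ck^d}\theta^{bk^d},
$$
and~\eqref{main} follows for $c$ small enough.
\end{proof}

\noindent{\bf Remark.}
The order $k^d$ cannot be improved, since $X\le\eps^{-(k+1)^d}$. Also, $c$ must tend to $0$ with $\eps$. Indeed, at each time, one can use Knuth's rule with probability $2d\eps$ and the exact rule $u(\cdot\,|\,\omega)$ otherwise. Then $R\le(1-2d\eps)^{-(k+1)^d}$.

\section{Results for Knuth's algorithm}\label{sec:knuth}

\begin{Theorem}\label{thm:knuth}
Consider Knuth's algorithm in dimension $d\ge2$.
\begin{enumerate}
\item[(a)] There are constants $1<\gamma\le\kappa$ such that $\Var(X/Z)=\kappa^{k^d+o(k^d)}$ and $\gamma^{k^d}$ is a threshold.
\item[(b)] If $d=2$, then $X\le2^{k^2}$. Consequently, $\kappa\le2/\lambda<1.23$.
\item[(c)] If $d=2$, then $\gamma<\kappa$. Moreover, there is $g<\kappa$ such that $\E|\hZ_N/Z-1|\to0$ when $N\ge g^{k^2}$.
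\end{enumerate}
\end{Theorem}

\subsection{The threshold}
We use the classical concatenation of small cubes~\cite{AH,MBM,Wh}. Fix $k$, let $K>k$, and let $n$ be the largest odd integer with $n(k+1)\le K$. Placing $n$ walks of $\cW_k$ in a row, suitably reflected and linked by single steps, gives a walk between opposite corners of a long box. Repeat this in each direction, and end with a fixed monotone path, of length $O(k)$, to $(K,\dots,K)$. This maps injectively $n^d$ walks $w^{(j)}$ of $\cW_k$ to a walk $w$ of $\cW_K$. For $d=2$, the first inequality below is in~\cite{MBM}.

\begin{Lemma}\label{lem:concat}
There is a constant $C$, depending only on $d$, such that
$$
\prod_jA(w^{(j)})\le A(w)\le e^{Cn^dk^{d-1}}\prod_jA(w^{(j)}).
$$
\end{Lemma}
\begin{proof}
A step that is eligible in a small cube is eligible in the large one, since one can reach the exit of the small cube and then follow $w$. This gives the first inequality.

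Now suppose that $w_i$ is in the interior of a small cube, and that the step to a neighbour $x$ is eligible in the large cube only. Let $\Gamma_i$ be the component of $x$ in the small cube deprived of $w_0,\dots,w_i$. It contains a boundary vertex of the small cube, but not its exit. Hence the later vertices of $w$ in the small cube are neither in $\Gamma_i$ nor adjacent to it, and the sets $\Gamma_i$ are pairwise disjoint. So there are $O(k^{d-1})$ such times $i$ per small cube. There are also $O(k^{d-1})$ times at which $w_i$ is on its boundary. Each of these times, and each step of the final path, contributes a factor at most $2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knuth}(a)]
Let $S_k=\E(X^2)=\sum_{w\in\cW_k}A(w)$. The lemma gives $S_K\ge S_k^{n^d}$, so that $\liminf S_K^{1/K^d}\ge S_k^{1/(k+1)^d}$ for all $k$. Hence $S_k^{1/k^d}$ has a finite limit $\beta$, and $H=\kappa^{k^d+o(k^d)}$ with $\kappa=\beta/\lambda^2$.

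We now check~\eqref{regular}, with $\nu=\lambda$ and $s=1$. Let $a>a'>a_*$ and $1<\lambda'<\lambda$. There are arbitrarily large $k$ with $Z_{k^d}(a')\ge(\lambda')^{(k+1)^d}$. Take one with $C/k\le a-a'$. By the lemma, $Z_{K^d}(a)\ge Z_{k^d}(a')^{n^d}$, so that $\liminf Z_{K^d}(a)^{1/K^d}\ge\lambda'$. This proves~\eqref{regular}, and $\gamma^{k^d}$ is a threshold.

Comparing Lemma~\ref{lem:thr} with~\eqref{main}, taken for $\eps=1/(2d)$, gives $\gamma>1$. Comparing it with Markov's inequality $\Phi(2H)\ge1/2$ gives $\gamma\le\kappa$. In particular $\kappa>1$, and $\Var(X/Z)\sim H$.
\end{proof}

\subsection{An upper bound in the plane}
\begin{proof}[Proof of Theorem~\ref{thm:knuth}(b)]
Say that a unit square is \emph{discovered} at time $i$ if $w_i$ is the first of its corners to be visited. Suppose that the steps from $w_i$ to two vertices $x$ and $y$ are eligible. Then a path avoiding $w_0,\dots,w_i$ joins $x$ to $y$, and forms a cycle with $w_i$. The walk $w_0,\dots,w_{i-1}$ starts at a corner of the grid and avoids this cycle, so it lies outside it. Hence the unit squares at $w_i$ that lie inside the cycle are discovered at time $i$. There is at least one. If $a_i=3$, we can take $x$ and $y$ opposite, and there are two.

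It follows that $\sum_i(a_i-1)\le k^2$. Since $a_i\le2^{a_i-1}$, we obtain $X\le2^{k^2}$ and $H\le2^{k^2}/Z$. Finally, $\lambda>1.628$ by~\cite{BGJ}.
\end{proof}

\noindent{\bf Example.}
For Knuth's value $k=10$, one has $Z>1.568\times10^{24}$~\cite{BGJ}. The relative variance is thus less than $8.1\times10^5$.

\subsection{Switches}\label{sec:switch}
We now exchange two patterns inside a walk, an idea due to Kesten~\cite{Ke}. Since it will also serve for unconfined walks, we work in any dimension. Let $P=[-2,4]\times[-1,3]\times[-1,1]^{d-2}$, and consider the following walks from $(-2,1)$ to $(4,1)$:
$$
\pi_1=\EE\SS\EE\cdot\EE\EE\NN\WW\WW\NN\EE\EE\cdot\EE\SS\EE,\qquad
\pi_2=\EE\SS\EE\cdot\NN\NN\EE\SS\SS\EE\NN\NN\cdot\EE\SS\EE .
$$
They have the same vertices, and differ only in the way they fill the square $\{0,1,2\}^2$. The central symmetry of $P$ reverses each of them, so they are patterns. A walk $w$ has a \emph{switch} at $z$ if it contains $z+\pi_1$ or $z+\pi_2$, in either direction, and has no other vertex in $z+P$. For confined walks, we require $z+P$ to lie in the cube.

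\begin{Lemma}\label{lem:ratio}
Replacing $\pi_2$ by $\pi_1$ in a switch multiplies $A(w)$ by $\tau=1-(2d-2)^{-2}$.
\end{Lemma}
\begin{proof}
By symmetry, assume that $z=0$ and that the switch is traversed forwards. Eligibility depends only on the current vertex and on the set of visited vertices. So only the factors $a_i$ at the nine vertices of $\{0,1,2\}^2$ can change.

Each vertex of $P$ off the pattern is joined to $(4,0)$ or $(4,2)$ by a path of $P$ that avoids the pattern. At each of the nine times, all unvisited neighbours are therefore connected to $(4,1)$ through unvisited vertices, and are thus eligible. With $q=2d-1$, the nine factors are
$$
\begin{array}{ll}
q,\ q,\ q,\ q,\ q-1,\ q-2,\ q,\ q-1,\ q-1&\hbox{for }\pi_1,\\
q,\ q-1,\ q,\ q,\ q-1,\ q-1,\ q,\ q-1,\ q-1&\hbox{for }\pi_2 .
\end{array}
$$
The ratio of the two products is $q(q-2)/(q-1)^2=\tau$.
\end{proof}

\begin{Lemma}\label{lem:switch}
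Assume that, for some $b>0$, the walks with fewer than $bV$ switches are rare. Then there is $c>0$ such that, outside a rare set,
$$
e^{cV}<R\le e^{-cV}H .
$$
\end{Lemma}
\begin{proof}
For $z\in\{0,\dots,6\}^d$, let $\cG_z$ be the set of walks with at least $bV/7^d$ switches located in $z+7\zs^d$. The sets $\cG_z$ cover all walks outside a rare set. The boxes of these switches are disjoint. Exchanging $\pi_1$ and $\pi_2$ in them thus partitions $\cG_z$ into classes of cardinality $2^m$, with $m\ge bV/7^d$.

In such a class, $R$ is proportional to $\tau^J$, where $J$ is binomial with parameters $m$ and $1/2$ under $u$. Hence, for both signs,
$$
\E_u\big(R^{\pm1/2}\,\big|\,\hbox{class}\big)=\rho^m\,\E_u\big(R^{\pm1}\,\big|\,\hbox{class}\big)^{1/2},
\qquad\hbox{where}\quad \rho=\frac{1+\sqrt\tau}{\sqrt{2(1+\tau)}}<1 .
$$
Sum over the classes, using Cauchy--Schwarz, $\E_u(R^{-1})=1$ and $\E_u(R)=H$. This gives
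$$
\E_u\big(R^{-1/2}\,\mathbf 1_{\cG_z}\big)\le\rho^{bV/7^d},\qquad
\E_u\big((R/H)^{1/2}\,\mathbf 1_{\cG_z}\big)\le\rho^{bV/7^d}.
$$
We conclude by Markov's inequality.
\end{proof}

\subsection{A pattern theorem for walks crossing a square}
Kesten's pattern theorem does not apply to $\cW_k$, whose walks are dense. In the plane, we replace it by the following result.

\begin{Proposition}\label{prop:pattern}
Let $d=2$. There is $b>0$ such that the walks of $\cW_k$ with fewer than $bk^2$ switches are rare.
\end{Proposition}
\begin{proof}
Call a block \emph{good} if its interior contains the box of a switch. Being active or good depends only on the edges of the walk in that block. We first show that, for $r$ large, any active block can be made good by changing edges in this block only.

\medskip\noindent{\bf Step 1. Peeling a rectangle.}
Close the walk into a cycle by a fictitious edge, and erase its edges in the block. We obtain a non-empty family of disjoint paths. Their ends are called \emph{terminals}, the two ends of a path are \emph{partners}, and a vertex lying on no path is \emph{free}. We will extend and join these paths, but never join two partners.

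Say that the family is \emph{attached} to a rectangle if all terminals lie on its boundary, and if every other vertex of the rectangle is free, except possibly for the corners. Initially, the family is attached to the block. We \emph{peel} the bottom side of the rectangle as follows.
\begin{itemize}
\item If a bottom corner is a terminal, one of its two neighbours in the rectangle is not its partner. Add the edge to this neighbour. Do this for both corners in turn.
\item Group the terminals now on the bottom side into consecutive triples, leaving at most two aside. In each triple in turn, join the middle terminal, along the side, to one of the other two that is not its partner.
\item Extend each terminal that remains on the bottom side by a North step.
\end{itemize}
The family is then attached to the rectangle deprived of its bottom row. If the old side carried $m$ terminals, the new one carries at most $(m+4)/3+2=5+(m-5)/3$. After $t=\lceil\log_3r\rceil$ or more successive peelings, it carries at most $5$. The other sides are peeled in the same way.

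\medskip\noindent{\bf Step 2. Inserting a switch.}
Peel the left side $t$ times, and then the right side $t$ times. The two vertical sides now carry at most $10$ terminals. For $r$ large, the rectangle thus has $20$ consecutive free rows, at distance more than $t$ from its top and bottom. Peel the bottom and the top until only these rows and the two adjacent ones remain.

The bottom side has at most $5$ terminals, and the next rows are free. If it has at least three, join two consecutive ones that are not partners. Move the remaining terminals one step North, and discard the row. Do this twice at the bottom, and symmetrically twice at the top. The only non-free vertices of the rectangle are now at most two terminals on the bottom side, and at most two on the top side.

The total number of terminals is even and positive. Suppose that it is four. If the bottom terminals are not partners, join them and discard the bottom row. Otherwise, join the left bottom terminal to the left top terminal along the boundary, through the left side. Then move the two other terminals vertically by one step inwards, and discard the bottom, left and top sides.

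In all cases we are left with a single path, whose ends lie on the boundary of an otherwise free rectangle with at least $16$ rows and columns. Close this path using Lemma~\ref{lem:link} with the pattern $\pi_1$, and remove the fictitious edge. We obtain a walk of $\cW_k$ for which the block is good.

\medskip\noindent{\bf Step 3. Counting.}
We finish with a counting argument of the kind used in~\cite{Ke,M99}. Let $n_{m,j}$ be the number of walks with $m$ active blocks, $j$ of which are good. The above operation can be undone if one knows the block and its former edges. Hence, with $C=2^{2r^2}$,
$$
(m-j)\,n_{m,j}\le C(j+1)\,n_{m,j+1}.
$$
Thus $n_{m,j}\le n_{m,j+1}/2$ for $j<J:=\lfloor m/(2C+1)\rfloor$. Among walks with $m$ active blocks, those with $j\le J/2$ therefore form a proportion at most $2^{1-J/2}$. Lemma~\ref{lem:blocks} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knuth}(c)]
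By Proposition~\ref{prop:pattern} and Lemma~\ref{lem:switch}, $\Phi(e^{-ck^2}H)\to1$. Lemma~\ref{lem:thr} gives $\gamma\le\kappa e^{-c}$, and~\eqref{t3} gives the second statement with $g=\kappa e^{-c/2}$.
\end{proof}

\section{Results for unconfined walks}\label{sec:unconf}

We consider the two samplers of $n$-step walks discussed in~\cite[Sec.~5.1]{MBM}. Both start at the origin and choose uniformly among eligible steps, and $A(w)$ is still defined by~\eqref{weight}.
\begin{itemize}
\item In the \emph{Rosenbluth algorithm}, $\cW$ is the set of all $n$-step SAWs, and every step to an unvisited vertex is eligible. A run that gets stuck is discarded. If $s_n$ is the probability that a run succeeds, then $X=1/p(w)=s_nA(w)$.
\item In the \emph{untrapped algorithm}, $\cW$ is the set of $n$-step SAWs that extend to an infinite SAW, and a step is eligible if it preserves this property. Here $s_n=1$.
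\end{itemize}

\begin{Theorem}\label{thm:unconf}
Let $d\ge2$. For each of the two algorithms, there are constants $c>0$ and $1<\gamma<\kappa$ such that:
\begin{enumerate}
\item[(a)] $\Var(X/Z)=s_n\kappa^{n+o(n)}$, and $s_n\gamma^n$ is a threshold;
\item[(b)] $s_n\gamma^n\ge e^{cn}$ for $n$ large, so that both quantities grow exponentially;
\item[(c)] there is $g<\kappa$ such that $\E|\hZ_N/Z-1|\to0$ when $N\ge s_ng^n$;
\item[(d)] if $d\ge5$, the convergence in {\rm(c)} holds for every $g>\gamma$.
\end{enumerate}
\end{Theorem}

The variance in this theorem is that of the \emph{successful} runs. Its growth is therefore not due to the failed ones.

\subsection{Known results}
Let $c_n=\mu^{n+o(n)}$ be the number of $n$-step SAWs. A \emph{bridge} is a SAW whose first coordinate is strictly minimal at its start and maximal at its end. Bridges are untrapped, and a concatenation of bridges is a bridge. We use three results.
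\begin{itemize}
\item \emph{Unfolding} (Hammersley and Welsh~\cite{HW}; see~\cite[Sec.~3.1]{MS}). Every $n$-step SAW can be turned into a bridge by cutting it into $O(\sqrt n)$ pieces, reflecting some of them, and adding an initial East step. This map is at most $e^{o(n)}$-to-one.
\item \emph{The pattern theorem} (Kesten~\cite{Ke}; see~\cite[Thm.~7.2.3]{MS}). Let $\pi$ be a SAW in a cube $Q$, joining two of its corners. There are $b>0$ and $\mu'<\mu$ such that all but $O((\mu')^n)$ SAWs of length $n$ meet at least $bn$ translates of $Q$ exactly along the corresponding translate of $\pi$.
\item \emph{High dimensions.} Let $d\ge5$. Then $c_n=O(\mu^n)$ (Hara and Slade~\cite{HS}). Moreover, the frequency of any fixed word of steps in a uniform $n$-step SAW converges in probability to a constant (Markering~\cite{Mar}).
\end{itemize}
By unfolding, $Z=\mu^{n+o(n)}$ for both algorithms. So a set of walks is rare exactly when its cardinality is $O((\mu')^n)$ for some $\mu'<\mu$.

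\subsection{The weight is almost local}
Unfolding may change $A(w)$ a lot, because $a_i$ depends on the whole past. We show that the distant past typically matters little. The underlying idea, that near-contacts cost entropy, also appears in the work of Hammond and Helmuth~\cite{HH}. Given $K\ge1$, say that $w$ has an \emph{$M$-contact} at time $i$ if $\|w_i-w_j\|_\infty\le K$ for some $j<i-M$.

\begin{Lemma}\label{lem:contact}
For all $K\ge1$ and $\eps>0$, there is $M$ such that the $n$-step SAWs having an $M$-contact at more than $\eps n$ times are rare.
\end{Lemma}
\begin{proof}
Let $Q_i=w_i+[-K-1,K+1]^d$ and $v=(2K+3)^d$. For $m<M$, call a time $i$ \emph{$(m,M)$-isolated} if it is an $M$-contact and $w_j\notin Q_i$ whenever $m<|i-j|\le M$. Put $\eps'=\eps/(v+1)$. We claim that for each $m$, there is $M>m$ such that the set $\cB$ of walks with at least $\eps'n$ such times is rare.

The lemma follows from this claim. Apply it repeatedly to obtain $1=M_0<M_1<\dots<M_{v+1}$. Since $Q_i$ is visited at most $v$ times, each $M_{v+1}$-contact is $(M_h,M_{h+1})$-isolated for some $h\le v$. So $M=M_{v+1}$ works.

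To prove the claim, take $M\ge4(2m+1)/\eps'$, and cut $w\in\cB$ at the multiples of $M$ into $\lceil n/M\rceil$ pieces. For $n$ large, at least $\eps'n/2$ isolated times are at distance more than $m$ from both ends of their piece. Among them, select greedily $\lceil\delta n\rceil$ times whose vertices are at mutual $\ell^\infty$-distance more than $2(m+K+1)$. Here $\delta>0$ does not depend on $M$.

Let $i$ be a selected time, and let $w_j$, with $j<i-M$, be a vertex that causes the contact. The piece containing $i$ visits $Q_i$ only at times in $[i-m,i+m]$. Its first and last visits are at distinct boundary vertices. Since $Q_i$ is $2$-connected, we can replace the portion between them by a SAW in $Q_i$ \emph{that passes through $w_j$}. The erased portions are pairwise disjoint, and each avoids the cubes of the other selected times.

Perform this replacement for all times in a subset $I$ of the selected ones. Each piece remains self-avoiding and has length at most $vM$, and the total length is at most $n+v|I|$. The whole walk now has multiple points. They all lie in the cubes $Q_i$ with $i\in I$, and each of these cubes contains one.

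Given the new pieces and $|I|$, there are at most $C^{|I|}$ possible pairs $(w,I)$, where $C=2^{v^2}(2v)^2(2d)^{2m+1}$. Indeed, there are at most $v|I|$ multiple points, so the centres of the cubes form a subset of a known set of at most $v^2|I|$ vertices. Each cube is visited at most $2v$ times, so there are at most $(2v)^2$ choices for the times at which the inserted portion starts and ends. The erased portion has at most $2m$ steps.

Give the pair $(w,I)$ the weight $C^{-|I|}\mu^{-n-v|I|}$, and sum over all pairs. We obtain
$$
|\cB|\,\mu^{-n}\big(1+C^{-1}\mu^{-v}\big)^{\delta n}\le(n+1)\Big(\sum_{l\le vM}c_l\,\mu^{-l}\Big)^{\lceil n/M\rceil}.
$$
The sum over $l$ is $e^{o(M)}$, while $C$ and $\delta$ do not depend on $M$. Hence $\cB$ is rare for $M$ large.
\end{proof}

Let $a_i^M(w)$ be the number of steps that are eligible at time $i$ when the vertices $w_j$ with $j<i-M$ are ignored, and put
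$$
L_M(w)=\sum_{0\le i<n}\log\max\big(1,a_i^M(w)\big).
$$
Then $\log A(w)\le L_M(w)$ for $w\in\cW$, and each term of $L_M$ depends on at most $M$ consecutive steps.

\begin{Lemma}\label{lem:local}
For each $\eps>0$, there is $M$ such that $L_M(w)\le\log A(w)+\eps n$ outside a rare set.
\end{Lemma}
\begin{proof}
We bound the number of times at which $a_i^M\ne a_i$. For the Rosenbluth algorithm, each of them is an $M$-contact, and Lemma~\ref{lem:contact} applies.

For the untrapped algorithm, consider such a time $i$ that is not an $M$-contact. Some unvisited neighbour of $w_i$ then lies in a finite component $\Gamma_i$ of $\zs^d\setminus\{w_0,\dots,w_i\}$, which is adjacent to a vertex $w_j$ with $j<i-M$. Hence $|\Gamma_i|\ge K$. So $\Gamma_i$ meets at least $K^{1/d}$ parallel coordinate hyperplanes, and each of them contains an edge from $\Gamma_i$ to $w$. Since $w$ is untrapped, its later vertices are neither in $\Gamma_i$ nor adjacent to it, and the sets $\Gamma_i$ are disjoint. There are thus at most $2dn/K^{1/d}$ such times. Choose $K$ large, and then apply Lemma~\ref{lem:contact}.
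\end{proof}

\subsection{Proof of Theorem~\ref{thm:unconf}}
\

\smallskip\noindent{\bf Step 1. The second moment.}
Cutting a walk $w\in\cW$ in two gives walks $w'$ and $w''$ of the same family, with $A(w)\le A(w')A(w'')$. Hence $Z$ and $\sum_wA(w)$ are sub-multiplicative in $n$. In particular $Z\ge\mu^n$, and for some $\kappa$,
$$
H=s_nZ^{-2}\sum_wA(w)=s_n\kappa^{n+o(n)}.
$$

\smallskip\noindent{\bf Step 2. The threshold.}
We check~\eqref{regular} with $\nu=\mu$. Let $\eps>0$, and take $M$ as in Lemma~\ref{lem:local}. Along a sequence of lengths $m$, there are $\mu^{m+o(m)}$ walks with $\log A\le(a_*+\eps)m$. Removing a rare set leaves $\mu^{m+o(m)}$ walks with $L_M\le(a_*+2\eps)m$. Unfolding changes $L_M$ by $O(M\sqrt m)$. Along the same sequence, we thus have $\mu^{m+o(m)}$ bridges of length $m+1$ with $L_M\le(a_*+3\eps)m$.

Fix such an $m$. Concatenate $\lfloor n/(m+1)\rfloor$ of these bridges, and complete with East steps to reach length $n$. For $n$ large, the resulting walks satisfy $\log A\le(a_*+4\eps)n$, by the inequality of Step~1. Letting $n$ and then $m$ tend to infinity, we obtain $Z_n(a_*+4\eps)^{1/n}\to\mu$. By Lemma~\ref{lem:thr}, $s_n\gamma^n$ is a threshold.

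\medskip\noindent{\bf Step 3. Switches.}
The proofs of Lemmas~\ref{lem:ratio} and~\ref{lem:switch} apply without change to both algorithms. By Lemma~\ref{lem:link}, some SAW joining two corners of a cube has a switch inside this cube. By the pattern theorem, the hypothesis of Lemma~\ref{lem:switch} holds. So there is $c>0$ such that $e^{2cn}<R\le e^{-2cn}H$ outside a rare set.

We compare this with Lemma~\ref{lem:thr}. Since $\Phi(s_n\gamma^ne^{cn})=e^{-o(n)}$, we must have $s_n\gamma^n\ge e^{cn}$ for $n$ large. In particular $\gamma>1$. Since $\Phi(e^{-2cn}H)\to1$, we must have $\gamma\le\kappa e^{-2c}$. As $H\to\infty$, we have $\Var(X/Z)\sim H$. This proves (a) and (b), and (c) follows from~\eqref{t3} with $g=\kappa e^{-c}$.

\medskip\noindent{\bf Step 4. High dimensions.}
Let $d\ge5$, and take $C\ge1$ with $c_n\le C\mu^n$ for all $n$. Let $\eps>0$, and take $M$ as in Lemma~\ref{lem:local}. By Markering's theorem, $L_M/n$ converges in probability to a constant $h$, for a uniform SAW. The same holds under $u$, because $Z\ge\mu^n\ge c_n/C$.

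Let us show that lower deviations are rare. Fix $\eta>0$, and call an $m$-step SAW \emph{low} if $L_M<(h-\eta)m$. There are $t_m\mu^m$ low walks, with $t_m\to0$. Cut an $n$-step SAW into $q=\lfloor n/m\rfloor$ pieces of length $m$ and a remainder. If $t_m\le1$, the number of walks with at least $\eta q$ low pieces is at most $C\mu^n(2Ct_m^\eta)^q$. These walks are thus rare if $m$ is large. The other walks satisfy
$$
L_M\ge(1-\eta)(h-\eta)n-O(Mn/m+m).
$$
Since $\eta$ and $1/m$ can be taken arbitrarily small, the set $\{L_M\le h'n\}$ is rare for each $h'<h$.

By Lemma~\ref{lem:local} and~\eqref{astar}, this implies $a_*\ge h-\eps$. Hence $\log A\le L_M\le(a_*+2\eps)n$ with $u$-probability tending to $1$. In other words, $\Phi(s_ng^n)\to1$ for all $g>\gamma$, and (d) follows from~\eqref{t3}.\qed

\section{Final comments}\label{sec:final}

\subsection{The planar samplers}
The table gives the order of the relative variance for walks crossing a square of side $k$.

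\medskip
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
steps $\NN,\EE$&steps $\NN,\EE,\SS$&Knuth's algorithm\\ \hline
$\sqrt k$ \ \cite{BD}&$2^{k^2+o(k^2)}$ \ \cite{MBM}&$\kappa^{k^2+o(k^2)}$ with $1<\kappa<1.23$ (Thm.~\ref{thm:knuth})
\end{tabular}
\end{center}
\medskip

\noindent The numerical estimate $\lambda\simeq1.74455$ of~\cite{BGJ} suggests that $\kappa<1.147$. Our lower bound on $\kappa-1$ is effective but extremely small, and we have not determined $\kappa$ or $\gamma$ for any of the algorithms.

\subsection{Open questions}
Above the threshold, we have proved that $\hZ_N/Z\to1$ for unconfined walks in dimension $d\ge5$. In the other cases, just above the threshold, we only know that $(\hZ_N/Z)^{1/V}\to1$. By~\eqref{t3}, the stronger statement would follow if $V^{-1}\log A(w)$ converged in probability to $a_*$ under the uniform distribution. We have not proved this law of large numbers.

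We also leave open the strict inequality $\gamma<\kappa$ for Knuth's algorithm when $d\ge3$. It would follow from an extension of Proposition~\ref{prop:pattern} to higher dimensions. Finally, for the Rosenbluth algorithm, we do not know whether $s_n^{1/n}$ converges, which is why $s_n$ appears in Theorem~\ref{thm:unconf}.

\end{document}
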